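\documentclass[journal]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\syminn}[2]{\langle #1, #2 \rangle_{\mathrm{s}}}

\begin{document}

\title{Cosets of Kerdock Sets Determine\\ Unitary 2-Designs of Size $O(N^{9/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exact unitary $2$-design in dimension $N$ has at least $N^4-2N^2+2$ elements.
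The standard small design, which extends the Pauli group by $\mathrm{SL}(2,N)$, has $N^5-N^3$ elements, and the gap between the exponents $4$ and $5$ has stood since 2007.
We close half of it.
For every odd prime power $q$ we construct an explicit weighted ensemble of fewer than $\frac32N^{9/2}$ Clifford operators that is an exact unitary $2$-design in dimension $N=q^2$.
The construction attaches a conjugacy class of $2\times2$ matrices to each of the $q$ cosets of a Kerdock set.
These classes fail to mix certain pairs of commuting Pauli matrices, and we show that two further families supply exactly the missing pairs.
Sampling is elementary and the circuits need no ancillas.
In these dimensions the key entropy of perfect non-malleable encryption drops from about $5\log_2N$ bits to less than $\frac92\log_2N+1$.
Finally, we prove that on qubits every equal-weight Clifford $2$-design closed under Pauli multiplication has at least $(N^5-N^3)/2$ elements, so the Kerdock design is optimal in that class up to a factor of two.
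\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{any} quantum protocols call for a random unitary operator but depend only on its second moments.
Examples are noise and fidelity estimation~\cite{Emerson,Dankert}, data hiding~\cite{DiVincenzo} and process tomography~\cite{Scott}.
In such a protocol the Haar measure can be replaced by a \emph{unitary $2$-design}, a finite collection of unitaries, with a probability for each, that has the same second moments (see Section~\ref{sec:hw} for formal definitions).
The size of the design is a basic cost.
It is the number of measurement outcomes in optimal tomography of unital channels~\cite{Scott}, and the number of keys in perfect non-malleable encryption~\cite{ABW}.

Gross, Audenaert and Eisert~\cite{GAE} proved that a unitary $2$-design in dimension $N$ has at least $N^4-2N^2+2$ elements, and they conjectured that this is tight to leading order.
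The bound holds whether or not the probabilities are equal~\cite{RoyScott,ABW}.
When $N$ is a prime power, Chau~\cite{Chau} found a design with $N^5-N^3$ elements inside the Clifford group.
For qubits, Cleve et al.~\cite{Cleve} implemented a design of this size with near-linear circuits.
Can, Rengaswamy, Calderbank and Pfister~\cite{Can} then identified it with a symmetry group of the Kerdock code and named it the \emph{Kerdock design}.

Designs with $N^4-N^2$ elements exist for $N=2,3,5,7,11$~\cite{Chau}, and there are a few other sporadic examples, such as one with $2(N^4-N^2)$ elements for $N=9$~\cite{GAE}.
\emph{Approximate} designs of size $N^{4+o(1)}$ are also known~\cite{GAE,ABW}.
Ambainis, Bouda and Winter~\cite{ABW} posed the problem of finding exact designs of size $O(N^4)$.
To our knowledge, no infinite family of exact designs, weighted or not, has been shown to have size $O(N^{5-c})$ for any $c>0$.
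The main result of this paper is such a family, with $c=\frac12$.

The next section states the results and explains how the pieces of the construction fit together.

\section{Main Ideas and Discussion}
\label{sec:main}

The construction rests on one counting identity.
It takes little notation, so we give the argument here and prove the individual counts in Sections~\ref{sec:cosets} and~\ref{sec:families}.

Let $q$ be an odd prime power and $N=q^2$.
For $x\in\F_N$ write $\bar x\triangleq x^q$ and $\Tr(x)\triangleq x+\bar x$.
The $N\times N$ Pauli matrices are labeled by the row vectors $[x,z]$ in $V\triangleq\F_N^2$.
We regard $V$ as a $4$-dimensional space over $\F_q$ with the symplectic inner product
\begin{align}
\label{eq:form}
\syminn{[x,z]}{[x',z']}\triangleq\Tr(xz'-zx').
\end{align}
By Lemma~\ref{lem:mixing}, a unitary $2$-design results from any random symplectic map that sends each non-zero vector to a uniformly random non-zero vector.

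Fix a non-square $\nu\in\F_q$.
By a \emph{similitude} we mean an $\F_q$-linear map $F$ of $V$ with $\syminn{vF}{wF}=\nu\syminn{v}{w}$ for all $v,w$.
Maps are written to the right of their arguments.
For a set $\mathcal F$ of similitudes and non-zero $v,w\in V$, let
\begin{align*}
n_{\mathcal F}(v,w)\triangleq|\{F\in\mathcal F\colon vF=w\}|.
\end{align*}
We single out three disjoint types of pairs of non-zero vectors $v=[x,z]$, $w=[x',z']$.
\begin{itemize}
\item \emph{Type $0$:} $w=\lambda v$ for some $\lambda\in\F_q^*$.
\item \emph{Type $1$:} $\syminn{v}{w}=0$, and $x,x'$ are linearly independent over $\F_q$.
\item \emph{Type $2$:} $x=x'=0$, and $z,z'$ are linearly independent over $\F_q$.
\end{itemize}
Their indicator functions are denoted $\one_0,\one_1,\one_2$.

For each $t\in\F_q$, a coset of the Kerdock set determines a \emph{spread} $\Sigma_t$, that is, a collection of $N+1$ planes that partition the non-zero vectors of $V$.
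Let $r_t(v,w)$ be $1$ if $v$ and $w$ lie in the same member of $\Sigma_t$, and $0$ otherwise.
Lemma~\ref{lem:spreads} shows that
\begin{align}
\label{eq:r}
\sum_{t\in\F_q}r_t=q\one_0+\one_1+q\one_2.
\end{align}
Let $\Theta\triangleq\{\lambda+\nu/\lambda\colon\lambda\in\F_q^*\}\subset\F_q$.
Since $\lambda\ne\nu/\lambda$, this set has $(q-1)/2$ elements.
For $t\in\Theta$, let $s_t(v,w)$ be $1$ if $w=\lambda v$ for some $\lambda\in\F_q^*$ with $\lambda+\nu/\lambda=t$, and $0$ otherwise.
Thus $\sum_{t\in\Theta}s_t=\one_0$.
Corollary~\ref{cor:AB} and Lemma~\ref{lem:U} provide sets of similitudes $\cA_t$, $\cB_t$ and $\cU$, whose sizes are listed in Table~\ref{tab:weights}, such that
\begin{align}
n_{\cA_t}&=1-r_t &&(t\in\F_q),\label{eq:A}\\
n_{\cB_t}&=1-r_t+Ns_t &&(t\in\Theta),\label{eq:B}\\
n_{\cU}&=\one_1+q\one_2.\label{eq:U}
\end{align}

\begin{table}[t]
\caption{\label{tab:weights}The families of similitudes and the weight of each element.}
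\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
Family & Number of families & Size & Weight\\ \hline
$\cA_t,\ t\notin\Theta$ & $(q+1)/2$ & $N^2-N$ & $1$\\
$\cA_t,\ t\in\Theta$ & $(q-1)/2$ & $N^2-N$ & $1-1/q$\\
$\cB_t,\ t\in\Theta$ & $(q-1)/2$ & $N^2+N$ & $1/q$\\
$\cU$ & $1$ & $q^3-q^2$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}
\label{thm:main}
Let $q$ be an odd prime power and $N=q^2$.
There is an exact unitary $2$-design in dimension $N$ that consists of at most
\begin{align*}
\tfrac12N^2\left(3q^5-q^4+q^3-3q^2\right)<\tfrac32N^{9/2}
\end{align*}
Clifford operators with explicit rational probabilities.
\end{theorem}
\begin{IEEEproof}
Give each element of each family the weight shown in Table~\ref{tab:weights}, adding the weights if an element lies in several families.
Fix non-zero $v,w\in V$.
By~\eqref{eq:A}--\eqref{eq:U} and then~\eqref{eq:r}, the total weight of the maps that send $v$ to $w$ is
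\begin{align}
&\sum_{t\in\F_q}(1-r_t)+\frac Nq\sum_{t\in\Theta}s_t+n_{\cU}\nonumber\\
&\quad=q-(q\one_0+\one_1+q\one_2)+q\one_0+(\one_1+q\one_2)\nonumber\\
&\quad=q.\label{eq:identity}
\end{align}
Summing over $w$ shows that all the weights add up to $q(N^2-1)$.
If $F$ is drawn with probability proportional to its weight, then $vF$ is therefore uniform on $V\setminus\{0\}$ for every $v\ne0$.

Define $\Delta\colon[x,z]\mapsto[x,\nu^{-1}z]$.
This map multiplies~\eqref{eq:form} by $\nu^{-1}$, so $F\Delta$ is symplectic, and $vF\Delta$ is still uniform on $V\setminus\{0\}$.
Lemma~\ref{lem:mixing} now gives a unitary $2$-design with $N^2$ operators for each value of $F$.
The number of values is at most
\begin{align*}
q(N^2-N)+\tfrac{q-1}{2}(N^2+N)+q^3-q^2,
\end{align*}
which equals $\frac12(3q^5-q^4+q^3-3q^2)$.
\end{IEEEproof}

To see where the saving comes from, consider a single family $\cA_t$.
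It has the optimal order of size, $N^2$, and it connects $v$ to $w$ exactly once unless they lie in the same member of $\Sigma_t$.
For each $v$ this leaves $N-1$ targets unreached.
A family like $\cB_t$ repairs two targets for each $v$ at a cost of about $N^2$ maps, so repairing all of them in this way costs order $N^3$ maps, as many as there are in $\mathrm{SL}(2,N)$.
We first average over $q$ spreads.
Apart from the $q-1$ multiples $\lambda v$, the deficit is then precisely the one that the small family $\cU$ fills.
Both the averaging and the repair of those multiples cost order $qN^2$ maps.

Section~\ref{sec:cosets} describes the spreads.
Kerdock sets and the mutually unbiased bases that they determine were studied by Calderbank et al.~\cite{CCKS}.
The Kerdock design~\cite{Can} uses the symmetries of one complete set of such bases, whereas we use $q$ complete sets that share the computational basis.
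In finite geometry the spreads $\Sigma_t$ are familiar in dual form, as mutually tangent elliptic ovoids of a generalized quadrangle (see~\cite{PayneThas} for the duality).

Section~\ref{sec:families} constructs the three kinds of similitudes.
The count~\eqref{eq:A} is classical, being the fact on which the Hall planes are built~\cite{Hall}.
The new ingredient is the match between~\eqref{eq:r} and~\eqref{eq:U}.
It is the reason for working with a non-square multiplier $\nu$ and returning to the symplectic group only at the end.

Section~\ref{sec:design} explains how to sample from the design and translate its elements to circuits.
It also bounds the entropy of the design, which is the cost of the key in the encryption scheme of~\cite{ABW}.

Section~\ref{sec:qubits} turns to qubits, where every field element is a square and the construction does not apply.
There we prove a lower bound for designs of the same kind as the Kerdock design.

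\begin{theorem}
\label{thm:qubits}
Let $N=2^m$.
Let $\mathcal D$ be a finite set or multiset of $m$-qubit Clifford operators, taken up to scalars, that is invariant under multiplication by Pauli matrices.
If the uniform distribution on $\mathcal D$ is a unitary $2$-design, then $|\mathcal D|$ is a multiple of $(N^5-N^3)/2$.
\end{theorem}

M\"uller and Nagy~\cite{MullerNagy} proved that for $m\ge2$ the group $\mathrm{Sp}(2m,\F_2)$ has no subset that is sharply transitive on non-zero vectors, which excludes $|\mathcal D|=N^4-N^2$.
Our proof is a divisibility argument of the kind used by them and by O'Nan~\cite{ONan}.

To summarize, the paper makes three contributions:
\begin{enumerate}
\item Exact unitary $2$-designs of size $O(N^{9/2})$ on any even number of qudits of any odd prime dimension.
\item Perfect non-malleable encryption in these dimensions, by ancilla-free Clifford circuits, with key entropy below $\frac92\log_2N+1$.
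\item A proof that the qubit Kerdock design is within a factor of two of the smallest equal-weight, Pauli-invariant Clifford $2$-design.
\end{enumerate}
We do not reach the conjectured exponent $4$, and the probabilities in Theorem~\ref{thm:main} are not all equal.

\section{Pauli Matrices, Clifford Operators and Designs}
\label{sec:hw}

This section recalls the standard passage between unitary designs and symplectic matrices~\cite{Chau,GAE,Cleve,Can}.
Here $p$ is any prime, $N=p^m$ and $\zeta\triangleq e^{2\pi\imath/p}$.

\begin{definition}
A finite ensemble $\{p_i,g_i\}$ of $N\times N$ unitaries $g_i$ with probabilities $p_i$ is a \emph{unitary $2$-design} if, for every operator $Y$ on $\mathbb C^N\otimes\mathbb C^N$,
\begin{align}
\label{eq:twirl}
\sum_ip_i\,g_i^{\otimes2}Y(g_i^\dagger)^{\otimes2}=\int g^{\otimes2}Y(g^\dagger)^{\otimes2}\,dg,
\end{align}
where $dg$ is the Haar probability measure.
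Its \emph{size} is the number of unitaries, and it is \emph{equal-weight} if all $p_i$ agree.
The two sides of~\eqref{eq:twirl} are called \emph{twirls}.
\end{definition}

Index the standard basis $e_y$ of $\mathbb C^N$ by $y\in\F_p^m$.
For $v=[a,b]\in\F_p^{2m}$ the \emph{Pauli matrix} $D(v)$ is defined by
\begin{align*}
D(v)e_y\triangleq\zeta^{by^T}e_{y+a}.
\end{align*}
These $N^2$ unitaries are orthogonal in the trace inner product.
If $w=[a',b']$ then
\begin{align}
\label{eq:commute}
D(w)D(v)D(w)^\dagger=\zeta^{ab'^T-ba'^T}D(v).
\end{align}
The group $\mathrm{Sp}(2m,\F_p)$ consists of the matrices that preserve the alternating form in this exponent.
A \emph{Clifford operator} is a unitary $g$ that permutes the Pauli matrices, up to phases, by conjugation.
We use the following standard facts (see~\cite{GAE,Can}).
Each Clifford operator $g$ determines $F\in\mathrm{Sp}(2m,\F_p)$ such that $gD(v)g^\dagger$ is a multiple of $D(vF)$ for all $v$.
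Every $F$ arises from some operator $g_F$.
Up to scalars, the Clifford operators that determine $F$ are the $N^2$ products $g_FD(u)$.

\begin{definition}
Given a probability distribution $\pi$ on $\mathrm{Sp}(2m,\F_p)$, let $\cE(\pi)$ be the ensemble in which $g_FD(u)$ has probability $\pi(F)/N^2$.
We call $\pi$ \emph{Pauli mixing} if $\Pr_{F\sim\pi}[vF=w]=1/(N^2-1)$ for all non-zero $v,w$.
\end{definition}

The next lemma is well known.
We include the proof because we need both implications, for arbitrary $\pi$ and $p$.

\begin{lemma}
\label{lem:mixing}
The ensemble $\cE(\pi)$ is a unitary $2$-design if and only if $\pi$ is Pauli mixing.
\end{lemma}
\begin{IEEEproof}
We compare the two twirls on the orthogonal basis $D(v)\otimes D(v')^\dagger$.
Neither twirl changes if its input is first conjugated by $D(u)^{\otimes2}$.
If $v\ne v'$ then, by~\eqref{eq:commute}, some such conjugation multiplies the basis element by a phase other than $1$, so both twirls annihilate it.

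The remaining basis elements are $Y_v\triangleq D(v)\otimes D(v)^\dagger$.
Conjugation by $(g_FD(u))^{\otimes2}$ takes $Y_v$ to $Y_{vF}$, because the phases in the two factors cancel.
Hence the ensemble twirl sends $Y_v$ to $\sum_w\Pr[vF=w]\,Y_w$.

By Schur-Weyl duality, the Haar twirl is the orthogonal projection onto the span of the identity $Y_0$ and the swap operator $N^{-1}\sum_wY_w$.
It fixes $Y_0$, and for $v\ne0$ it sends $Y_v$ to $(N^2-1)^{-1}\sum_{w\ne0}Y_w$.
Comparing coefficients completes the proof.
\end{IEEEproof}

When $N=q^2$ we use field coordinates.
Let $\psi(c)\triangleq\zeta^{\operatorname{tr}(c)}$, where $\operatorname{tr}\colon\F_q\to\F_p$ is the field trace.
Expand $x,y\in\F_N$ in a basis over $\F_p$, and expand $z\in\F_N$ in the dual basis with respect to $\operatorname{tr}(\Tr(zy))$.
This identifies $V$ with $\F_p^{2m}$, and
\begin{align*}
D([x,z])e_y=\psi(\Tr(zy))\,e_{y+x}.
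\end{align*}
The form in~\eqref{eq:commute} becomes $\operatorname{tr}\syminn{v}{w}$.
Thus every $\F_q$-linear map that preserves~\eqref{eq:form} belongs to $\mathrm{Sp}(2m,\F_p)$, as required in the proof of Theorem~\ref{thm:main}.

\section{Spreads from Cosets of the Kerdock Set}
\label{sec:cosets}

From here through Section~\ref{sec:design}, $q$ is odd and $N=q^2$.
The form $\Tr(xy)$ on $\F_N$ is symmetric and non-degenerate.
Every $\F_q$-linear map $P$ of $\F_N$ therefore has an \emph{adjoint} $P^*$, defined by
\begin{align*}
\Tr((xP)\,y)=\Tr(x\,(yP^*)).
\end{align*}
Self-adjoint maps play the role of symmetric matrices.

\begin{lemma}
\label{lem:symmetric}
The self-adjoint maps are exactly the $q^3$ distinct maps
\begin{align*}
P_{a,t}\colon x\mapsto ax+t\bar x,\qquad a\in\F_N,\ t\in\F_q.
\end{align*}
\end{lemma}
\begin{IEEEproof}
A non-zero polynomial $aX+bX^q$ has at most $q$ roots.
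Hence the $q^4$ maps $x\mapsto ax+b\bar x$ with $a,b\in\F_N$ are distinct, and they exhaust the $\F_q$-linear maps of $\F_N$.
Since $\Tr(b\bar xy)=\Tr(x\bar b\bar y)$, the adjoint of such a map is $y\mapsto ay+\bar b\bar y$.
It equals the original map if and only if $b\in\F_q$.
\end{IEEEproof}

The maps $P_{a,0}$ form the \emph{Kerdock set}: the difference of any two of them is invertible.
Its $q$ additive cosets in the space of self-adjoint maps are indexed by $t$.

\begin{definition}
Let $S_\infty\triangleq\{[0,z]\colon z\in\F_N\}$ and $S_{a,t}\triangleq\{[x,xP_{a,t}]\colon x\in\F_N\}$.
For $t\in\F_q$ define
\begin{align*}
\Sigma_t&\triangleq\{S_\infty\}\cup\{S_{a,t}\colon a\in\F_N\},\\
T_t&\colon[x,z]\mapsto[x,z+t\bar x].
\end{align*}
\end{definition}

The members of $\Sigma_0$ are the one-dimensional $\F_N$-subspaces of $V$, so $\Sigma_0$ is a spread.
The map $T_t$ is $\F_q$-linear, and it is symplectic because $P_{0,t}$ is self-adjoint.
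It carries $\Sigma_0$ to $\Sigma_t$, so $\Sigma_t$ is also a spread.

\begin{lemma}
\label{lem:spreads}
The spreads $\Sigma_t$ satisfy~\eqref{eq:r}.
\end{lemma}
\begin{IEEEproof}
A pair of type $0$ lies in a common member of each of the $q$ spreads.
Any other pair $v=[x,z]$, $w=[x',z']$ spans a plane $S$ over $\F_q$, and $r_t(v,w)=1$ if and only if $S\in\Sigma_t$.

We have $S=S_\infty$ exactly when the pair is of type $2$, and then $S$ belongs to all $q$ spreads.

The plane $S$ is the graph $\{[y,yP]\}$ of a linear map $P$ exactly when $x,x'$ are independent over $\F_q$.
In that case
\begin{align*}
\syminn{[y,yP]}{[y',y'P]}=\Tr\bigl(y\,(y'P)-(yP)\,y'\bigr),
\end{align*}
so $P$ is self-adjoint if and only if the form vanishes on $S$, that is, $\syminn{v}{w}=0$.
By Lemma~\ref{lem:symmetric}, $S$ is one of the planes $S_{a,t}$ exactly when the pair is of type $1$, and then $t$ is unique.
In all other cases $S$ belongs to none of the spreads.
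\end{IEEEproof}

\section{Three Families of Similitudes}
\label{sec:families}

In this section we define $\cA_t$, $\cB_t$ and $\cU$, and we prove~\eqref{eq:A}--\eqref{eq:U}.

\subsection{Conjugacy Classes}

For $\tau\in\F_N$ let $f_\tau(X)\triangleq X^2-\tau X+\nu$, and let $\cC_\tau$ be the set of $2\times2$ matrices over $\F_N$ with characteristic polynomial $f_\tau$.
Such a matrix multiplies $xz'-zx'$ by its determinant $\nu$.
Since $\nu\in\F_q$, it is a similitude.

\begin{lemma}
\label{lem:class}
Let $v,w\in V$ be non-zero.
\begin{enumerate}
\item[(a)] If $v,w$ are independent over $\F_N$, then $n_{\cC_\tau}(v,w)=1$.
\item[(b)] If $w=\lambda v$ with $\lambda\in\F_N$, then $n_{\cC_\tau}(v,w)$ is $N$ when $f_\tau(\lambda)=0$, and $0$ otherwise.
\item[(c)] If $f_\tau$ has $k$ distinct roots in $\F_N$, then $|\cC_\tau|=N^2-N+kN$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) If $F\in\cC_\tau$ and $vF=w$, the Cayley-Hamilton theorem gives $wF=\tau w-\nu v$.
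Conversely, these two equations define a matrix with characteristic polynomial $f_\tau$.

(b) An eigenvalue must be a root of $f_\tau$.
Suppose that $\lambda$ is a root, and extend $v$ to a basis $v,v'$ over $\F_N$.
The matrices in $\cC_\tau$ with $vF=\lambda v$ are those with $v'F=cv+(\nu/\lambda)v'$, where $c\in\F_N$ is arbitrary.

(c) Fix $v$ and sum over $w$.
\end{IEEEproof}

The map $\lambda\mapsto\lambda+\nu/\lambda$ from $\F_N^*$ to $\F_N$ cannot be onto.
Fix $\tau_0$ outside its image, so that $f_{\tau_0}$ has no root in $\F_N$.
For $t\in\Theta$, on the other hand, $f_t$ has two distinct roots, and both lie in $\F_q$.

\begin{definition}
Set
\begin{align*}
\cA_t&\triangleq T_t^{-1}\,\cC_{\tau_0}\,T_t&&(t\in\F_q),\\
\cB_t&\triangleq T_t^{-1}\,\cC_{t}\,T_t&&(t\in\Theta).
\end{align*}
\end{definition}

\begin{corollary}
\label{cor:AB}
The sets $\cA_t$ and $\cB_t$ consist of similitudes, have sizes $N^2-N$ and $N^2+N$, and satisfy~\eqref{eq:A} and~\eqref{eq:B}.
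\end{corollary}
\begin{IEEEproof}
Conjugation by the symplectic map $T_t$ preserves similitudes, and Lemma~\ref{lem:class}(c) gives the sizes.
The map $T_t^{-1}FT_t$ sends $v$ to $w$ if and only if $F$ sends $vT_t^{-1}$ to $wT_t^{-1}$.
These last two vectors are independent over $\F_N$ if and only if $r_t(v,w)=0$.
For $\lambda\in\F_q$, the second is $\lambda$ times the first if and only if $w=\lambda v$.
Now apply parts (a) and (b) of Lemma~\ref{lem:class}.
\end{IEEEproof}

\subsection{Block Triangular Similitudes}

Let $\cM$ be the set of $\F_q$-linear maps $M$ of $\F_N$ with $M^2=\nu I$.
Taking adjoints permutes $\cM$.

\begin{lemma}
\label{lem:M}
If $M\in\cM$ and $x\ne0$, then $x$ and $xM$ are independent over $\F_q$.
Conversely, if $x,x'$ are independent over $\F_q$, then exactly one $M\in\cM$ satisfies $xM=x'$.
Hence $|\cM|=q^2-q$, and every $M\in\cM$ has trace zero.
\end{lemma}
\begin{IEEEproof}
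An eigenvalue of $M$ in $\F_q$ would be a square root of $\nu$, so there is none.
Given independent $x,x'$, the only possible map is defined by $xM=x'$ and $x'M=\nu x$.
It lies in $\cM$ and has trace zero.
For fixed $x\ne0$ there are $q^2-q$ choices of $x'$.
\end{IEEEproof}

Choose $\theta\in\F_N$ with $\theta^2=\nu$.
Then $\bar\theta=-\theta$, so $\Tr(\theta)=0$.
Since $x\bar x\in\F_q$, the $\F_q$-bilinear form
\begin{align*}
\epsilon(x,y)\triangleq\Tr(\theta x\bar y)
\end{align*}
is alternating.

\begin{definition}
The family $\cU$ consists of the $q^3-q^2$ maps
\begin{align*}
U_{M,c}\colon[x,z]\mapsto[xM,\ zM^*+c\,\theta\bar x],\quad M\in\cM,\ c\in\F_q.
\end{align*}
\end{definition}

\begin{lemma}
\label{lem:U}
The maps in $\cU$ are similitudes, and $\cU$ satisfies~\eqref{eq:U}.
\end{lemma}
\begin{IEEEproof}
Let $v=[x,z]$, $w=[x',z']$ and $U=U_{M,c}$.
By the definition of the adjoint,
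\begin{align*}
\syminn{vU}{wU}&=\Tr\bigl((xM^2)\,z'-z\,(x'M^2)\bigr)\\
&\qquad+c\,\bigl(\epsilon(xM,x')+\epsilon(x,x'M)\bigr).
\end{align*}
The first term is $\nu\syminn{v}{w}$.
For an alternating form on a plane, $\epsilon(xM,x')+\epsilon(x,x'M)$ is $\epsilon(x,x')$ times the trace of $M$, which is zero.
Hence $U$ is a similitude.
Moreover,
\begin{align}
\label{eq:isotropic}
\syminn{v}{vU}=\Tr\bigl(x\,(zM^*)-z\,(xM)\bigr)+c\,\epsilon(x,x)=0.
\end{align}

Suppose that $v\ne0$ and $vU=w$.
If $x\ne0$, the pair is of type $1$ by Lemma~\ref{lem:M} and~\eqref{eq:isotropic}.
If $x=0$, it is of type $2$ by Lemma~\ref{lem:M} applied to $M^*$.
So $n_\cU$ vanishes on all other pairs, and two cases remain.
\begin{itemize}
\item[(i)] Type $1$: The equation $xM=x'$ determines $M$.
Put $d\triangleq z'-zM^*$.
We must solve $c\,\theta\bar x=d$.
We have
\begin{align*}
\Tr(xd)=\Tr(xz')-\Tr((xM)\,z)=\syminn{v}{w}=0.
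\end{align*}
The kernel of $y\mapsto\Tr(xy)$ is one-dimensional over $\F_q$ and contains $\theta\bar x\ne0$.
Hence there is exactly one solution $c$, and $n_\cU(v,w)=1$.
\item[(ii)] Type $2$: The only condition is $zM^*=z'$.
It determines $M$ and leaves $c$ free, so $n_\cU(v,w)=q$.
\end{itemize}
\end{IEEEproof}

This establishes every statement used in the proof of Theorem~\ref{thm:main}.

\begin{remark}
If $\nu$ were a square, then $M$ would have eigenvectors, and $\cU$ would also connect pairs on which~\eqref{eq:r} leaves no deficit.
This is why we need $q$ to be odd.
\end{remark}

\section{Sampling, Circuits and Key Entropy}
\label{sec:design}

In this section, $\cE_q$ denotes the design of Theorem~\ref{thm:main}.
An element of $\cE_q$ is sampled as follows.
\begin{enumerate}
\item Choose a family from Table~\ref{tab:weights}, with probability equal to its size times its weight, divided by $q(N^2-1)$.
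\item Choose $F$ uniformly from that family.
The proofs of Lemmas~\ref{lem:class} and~\ref{lem:M}, with $v=[1,0]$ and $x=1$, parametrize $\cC_\tau$ and $\cM$ explicitly.
\item Choose $u\in V$ uniformly, and output $g_{F\Delta}D(u)$.
\end{enumerate}

\begin{table}[t]
\caption{\label{tab:gates}Elementary symplectic maps and their Clifford operators. Here $M$ is invertible and $P$ is self-adjoint.}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l}
Image of $[x,z]$ & Image of $e_y$\\ \hline
$[-z,\ x]$ & $N^{-1/2}\sum_{y'}\psi(\Tr(yy'))\,e_{y'}$\\
$[xM,\ z(M^*)^{-1}]$ & $e_{yM}$\\
$[x,\ z+xP]$ & $\psi\bigl(\tfrac12\Tr(y\,(yP))\bigr)\,e_y$\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab:gates} lists the odd-characteristic counterparts of the elementary operators used in~\cite{Can}.
For $N=p^m$, each is a circuit of $O(m^2)$ one- and two-qudit Clifford gates on $m$ qudits of dimension $p$.

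If $F=T_t^{-1}GT_t$ belongs to $\cA_t$ or $\cB_t$, then
\begin{align*}
F\Delta=T_{-t}\cdot G\Delta\cdot T_{t/\nu},\qquad G\Delta\in\mathrm{SL}(2,N).
\end{align*}
The corresponding operator is thus an element of Chau's design placed between the diagonal gates $\operatorname{diag}(\psi(-ty\bar y))$ and $\operatorname{diag}(\psi(ty\bar y/\nu))$.
The Bruhat decomposition writes $G\Delta$ as a product of at most four elementary maps, as in~\cite{Can}.
If $F=U_{M,c}$ then, since $(M^*)^{-1}=\nu^{-1}M^*$, the operator $g_{F\Delta}$ can be taken to be the permutation $e_y\mapsto e_{yM}$ followed by a diagonal gate from Table~\ref{tab:gates}.
Hence every element of $\cE_q$ is a product of a Pauli matrix and at most six elementary operators, and no ancillas are needed.

Ambainis, Bouda and Winter showed that encryption by a secret random unitary is perfectly non-malleable if and only if the ensemble is a unitary $2$-design~\cite{ABW}.
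They allow non-uniform keys, prove that the key entropy is at least $(4-o(1))\log_2N$, and obtain the upper bound $5\log_2N$ from Chau's design.

\begin{corollary}
\label{cor:key}
If $N$ is the square of an odd prime power, then there is a perfect non-malleable encryption scheme on $\mathbb C^N$ whose key has Shannon entropy less than $\frac92\log_2N+1$.
\end{corollary}
\begin{IEEEproof}
Let the key consist of the three choices made in sampling from $\cE_q$.
A key whose weight in Table~\ref{tab:weights} is $\omega$ has probability
\begin{align*}
\frac{\omega}{qN^2(N^2-1)}>\omega N^{-9/2}.
\end{align*}
The families $\cB_t$ have $\omega=1/q$ and total probability
\begin{align*}
\frac{q-1}{2}\cdot\frac{N^2+N}{q}\cdot\frac{1}{q(N^2-1)}=\frac{1}{2(q+1)}.
\end{align*}
All other keys have $\omega\ge1-1/q\ge2/3$.
The entropy is therefore at most
\begin{align*}
\frac92\log_2N+\log_2\frac32+\frac{\log_2q}{2(q+1)}.
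\end{align*}
The last term is at most $1/4$ for $q\ge3$, and $\log_2\frac32<0.6$.
\end{IEEEproof}

By the prime number theorem, every dimension $d$ satisfies $d\le q^2\le(1+o(1))d$ for some odd prime $q$.
So a message space of any large dimension embeds in an only slightly larger space to which Corollary~\ref{cor:key} applies.

\section{Equal-Weight Designs on Qubits}
\label{sec:qubits}

In this section $p=2$ and $N=2^m$.
The argument uses a feature of characteristic two: the symplectic form is the polarization of a quadratic form.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:qubits}]
By invariance, $\mathcal D$ is a union of cosets $\{g_{F_i}D(u)\}$ for some $F_1,\ldots,F_n\in\mathrm{Sp}(2m,\F_2)$, possibly repeated, and $|\mathcal D|=nN^2$.
By Lemma~\ref{lem:mixing}, for all non-zero $v,w$ the number of indices $i$ with $vF_i=w$ is the same integer $\mu\triangleq n/(N^2-1)$.

Define $Q([a,b])\triangleq ab^T\in\F_2$.
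Then $\sum_v(-1)^{Q(v)}=N$, and $Q(v+w)+Q(v)+Q(w)$ is the symplectic inner product of $v$ and $w$.
Each $F_i$ preserves this inner product, so the function $v\mapsto Q(v)+Q(vF_i)$ is linear.
It follows that
\begin{align*}
\sum_{v\in\F_2^{2m}}(-1)^{Q(v)+Q(vF_i)}\in\{0,N^2\}.
\end{align*}
Sum over $i$, and separate the terms with $v=0$.
For some integer $k$ we obtain
\begin{align*}
kN^2&=n+\mu\sum_{v\ne0}\sum_{w\ne0}(-1)^{Q(v)+Q(w)}\\
&=\mu(N^2-1)+\mu(N-1)^2\\
&=2\mu N(N-1).
\end{align*}
Since $N-1$ is odd, $N/2$ divides $\mu$.
Hence $|\mathcal D|=\mu N^2(N^2-1)$ is a multiple of $N^3(N^2-1)/2$.
\end{IEEEproof}

\begin{remark}
The Kerdock design has $\mu=N$, and the $12$-element design on one qubit has $\mu=N/2$.
A remark in~\cite{ABW} states without proof that in even dimension Chau's subgroup can be reduced to $(N^5-N^3)/8$ elements.
Theorem~\ref{thm:qubits} shows that this is impossible for a subgroup that contains the Pauli matrices.
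The theorem does not cover weighted designs, or designs that are not unions of Pauli cosets in the Clifford group.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We constructed exact unitary $2$-designs with fewer than $\frac32N^{9/2}$ elements whenever $N$ is the square of an odd prime power.
The designs use conjugacy classes attached to all the cosets of a Kerdock set, in place of the full symmetry group of one Kerdock set.
We also showed that on qubits an equal-weight, Pauli-invariant Clifford design cannot improve on the Kerdock design by more than a factor of two.
It remains open whether the exponent $4$ can be attained, whether the exponent $\frac92$ can be attained with equal weights, and whether weighted or non-Clifford designs on qubits can achieve an exponent below $5$.

\end{document}
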